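\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\GL}{GL}

\title{Quasi-affine Fibres in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A variety is quasi-affine exactly when its structure sheaf is ample. If the generic fibre of a family over a curve is affine, or quasi-affine, then so are all but finitely many closed fibres \cite[8.10.5]{EGA4}. We take up the converse.

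\medskip
\noindent{\it Question}: Let $X\to B$ be a smooth family of varieties over a curve, in characteristic zero. If infinitely many closed fibres are quasi-affine, must the generic fibre be quasi-affine? In other words, is quasi-affineness a constructible condition?
\medskip

For proper families ampleness is an open condition, so the difficulty lies at infinity. The corresponding problem for affineness has been studied by Brenner (see \cite{Brenner}). The negative answers known there rest on the Frobenius map: Brenner and Katzman \cite{BK} gave one over $\Spec\ZZ$, and Brenner and Monsky \cite{BM} gave one over a curve in characteristic two. I know of no earlier example in characteristic zero for either property. We show that the Question has a negative answer, already over $\overline{\QQ}$.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field which is not algebraic over a finite field. There exist a smooth affine curve $B$ over $k$, a smooth quasi-projective morphism $X\to B$ with geometrically connected fibres of dimension $40$, and a free action of $\Gm^2$ on $X$ over $B$, with the following properties.
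\begin{enumerate}
\item Infinitely many closed fibres are quasi-affine.
\item On the generic fibre, and on infinitely many closed fibres, every regular function is $\Gm^2$-invariant. In particular these fibres are not quasi-affine.
\end{enumerate}
\end{thm}

Over $\CC$ the jump can be made as large as possible.

\begin{thm}\label{const}
There is a smooth quasi-projective morphism onto a smooth complex curve, with fibres of dimension at least two, such that infinitely many fibres are quasi-affine and all but countably many have only constant regular functions.
\end{thm}

\noindent{\it Remark}. The quasi-affine fibres in Theorem \ref{main} are not affine. This paper does not decide whether affineness itself is constructible in characteristic zero.

\medskip
\noindent{\it Earlier work}. The closest result in characteristic zero is due to Lesieutre \cite{Les}. On the blow-ups of $\PP^2$ at ten points he found an $\RR$-divisor which is nef on a very general fibre, but is negative on a $(-2)$-curve over each of countably many hypersurfaces in the base. Pan and Shen \cite{PS} used this to make the volume of an $\RR$-divisor jump on a dense set. Our class $v$ and our curves $R$ are a variant of Lesieutre's. Such a class is irrational, so it does not come from a line bundle. We get around this by pairing the surface with an abelian surface, reversing the sign of one of two conjugate eigenvalues. A frame bundle then removes the base locus caused by $R$.

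Lemma \ref{weyl} is classical (see \cite{DO,McM}), and the sheaves $\At(L)$ are Atiyah's \cite{At}. Lemma \ref{slope} expands a section along an anticanonical curve of square zero, as is done for line bundles and differential forms in \cite[\S4]{MK}.

\section{Some preliminary lemmas}

Let $E\subset\PP^2_k$ be a smooth cubic, with a flex $o$ as origin. By our assumption on $k$, the group $E(k)$ has infinite rank \cite{FJ}. Fix $\ZZ$-linearly independent points $p_1,\dots,p_9\in E(k)$ and put $B=E-\{p_1,\dots,p_9\}$. Let $\cS\to B$ be the smooth projective family whose fibre over $x$ is the blow-up of $\PP^2$ at $p_1,\dots,p_9$ and $p_{10}=x$.

Let $x$ be a geometric point of $B$. Write $S$ for the fibre and $C\subset S$ for the strict transform of $E$. The group $\Lambda=\Pic S$ has the usual basis $h,e_1,\dots,e_{10}$, and $C=-K_S=3h-\sum e_i$. Restriction to $C$ gives a homomorphism
\[
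r_x:C^\perp\to\Pic^0C=E,\qquad dh-\sum m_ie_i\longmapsto-\sum m_ip_i .
\]
A class in $C^\perp$ is determined by the $m_i$, and $p_1,\dots,p_9$ are independent. Hence
\begin{equation}\label{cyclic}
m_{10}:\ker r_x\to\ZZ\quad\text{is injective.}
\end{equation}

For $\rho\in\Lambda$ with $\rho^2=-2$ let $s_\rho(M)=M+(M\cdot\rho)\rho$. Put $\beta=h-e_1-e_2-e_3$, and let $W$ be the group generated by $s_\beta$ and the permutations of the $e_i$. It fixes the class of $C$.

Call $w\in W$ {\it admissible} if some morphism $S\to\PP^2$ is the blow-up of ten distinct points, with $wh$ the pull-back of a line and $we_1,\dots,we_{10}$ the exceptional curves. Since $C\cdot wh=3$ and $C\cdot we_i=1$, such a morphism maps $C$ isomorphically onto a cubic through the ten points.

\begin{lemma}\label{weyl}
Suppose that $S$ contains no smooth rational curve of square $-2$ with class in $\ker r_x$. Then every $w\in W$ is admissible, and $\ker r_x$ does not meet the orbit $W\beta$.
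\end{lemma}

\begin{proof}
Let $w$ be admissible. If three of its ten points were collinear, the strict transform of their line would be a smooth rational curve of square $-2$ disjoint from $C$. This is excluded. So the quadratic transformation based at the first three points is defined and leaves us with ten distinct points, which says that $ws_\beta$ is admissible. Reordering the points also preserves admissibility. As the identity is admissible, so is every element of $W$.

If $w\beta\in\ker r_x$, then the first three points of $w$ form a line section of the cubic. We have just seen that this cannot happen.
\end{proof}

Put
\[
\delta_1=3h-e_1-\dots-e_8-e_9,\qquad \delta_2=3h-e_1-\dots-e_8-e_{10}.
\]
These classes lie in $C^\perp$, and $\delta_i^2=\delta_i\cdot\beta=0$, $\delta_1\cdot\delta_2=1$. For $a,b\in\RR$ let
\[
\delta(a,b)=a^2\delta_1+b^2\delta_2+ab\,\beta .
\]

\begin{lemma}\label{g}
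There is a $g\in W$ with $g\,\delta(a,b)=\delta(a+b,a)$ for all $a,b$.
\end{lemma}

\begin{proof}
The class $\rho=\delta_1-\beta=2h-e_4-\dots-e_9$ is the image of $h-e_7-e_8-e_9$ under the reflection in $h-e_4-e_5-e_6$. So $\rho\in W\beta$ and $s_\rho\in W$. Since $\delta(a,b)\cdot\rho=b^2+2ab$, we have $s_\rho\,\delta(a,b)=\delta(a+b,-b)$. Also $s_\beta\,\delta(a,b)=\delta(a,-b)$, and the transposition $t$ of $e_9$ and $e_{10}$ takes $\delta(a,b)$ to $\delta(b,a)$. Take $g=s_\beta s_\rho t$.
\end{proof}

Let $\tau=(1+\sqrt5)/2$. We regard $\ZZ[\tau]$ as a subring of $\RR$ and denote Galois conjugation by a bar. Let $F_0=0$, $F_1=1,\dots$ be the Fibonacci numbers. Put
\[
v=\delta(\tau,1),\qquad \theta(M)=M\cdot v\in\ZZ[\tau]\quad(M\in\Lambda),\qquad \alpha_n=g^n\beta\quad(n\ge2).
\]
As $\theta(\delta_1)=1$ and $\theta(\beta)=-2\tau$, the image of $\theta$ has rank two.

\begin{lemma}\label{fib}
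\begin{enumerate}
\item $F_n^{-2}\,g^n\delta_1\to v$ as $n\to\infty$.
\item $\alpha_n=2F_{n+1}F_n\,\delta_1+2F_nF_{n-1}\,\delta_2+(F_{n+1}F_{n-1}+F_n^2)\,\beta$. In particular $h\cdot\alpha_n>0$, the coefficient of $e_{10}$ in $\alpha_n$ is not zero, and the $\alpha_n$ are distinct.
\item $\theta(\alpha_n)<0<\overline{\theta(\alpha_n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $n$-th power of $(a,b)\mapsto(a+b,a)$ takes $(1,0)$ to $(F_{n+1},F_n)$ and $(0,1)$ to $(F_n,F_{n-1})$. This gives (1), since $\delta_1=\delta(1,0)$. It also gives (2), since $\beta=\delta(1,1)-\delta(1,0)-\delta(0,1)$. Finally $gv=\delta(\tau^2,\tau)=\tau^2v$, so $\theta(\alpha_n)=\tau^{-2n}\theta(\beta)=-2\tau^{1-2n}$. As $\bar\tau<0$, we get (3).
\end{proof}

Next let $A=E\times E$. Let $D_1,D_2,D_3\subset A$ be the curves $z_1=o$, $z_2=o$ and $z_1+z_2=o$. For $\xi\in\ZZ[\tau]$ consider the quadratic form
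\[
Q_\xi(a,b)=\xi(a+b\tau)^2+\bar\xi(a+b\bar\tau)^2=c_1a^2+c_2b^2+c_3(a+b)^2 .
\]
Here $c_3=\Tr(\xi\tau)$, $c_1=\Tr(\xi)-c_3$ and $c_2=\Tr(\xi\tau^2)-c_3$ are integers depending additively on $\xi$. Put $J_\xi=\cO_A(c_1D_1+c_2D_2+c_3D_3)$.

\begin{lemma}\label{rm}
If $\HH^0(A,J_\xi)\ne0$, then $\xi\ge0$. If $\xi>0$ and $\bar\xi>0$, then $J_\xi$ is ample.
\end{lemma}

\begin{proof}
For integers $a,b$, the pull-back of $J_\xi$ under $E\to A$, $z\mapsto(az,bz)$, has degree $Q_\xi(a,b)$. Effective divisors on $A$ are nef. So if $J_\xi$ has a non-zero section, then $Q_\xi\ge0$ on $\ZZ^2$, and hence on $\RR^2$. Evaluating at $(-\bar\tau,1)$ gives $\xi\ge0$.

If $\xi,\bar\xi>0$, then $Q_\xi$ is positive definite. From $D_i^2=0$ and $D_i\cdot D_j=1$ for $i\neq j$ we get
\[
J_\xi^2=2\det Q_\xi>0,\qquad J_\xi\cdot(D_1+D_2)=Q_\xi(0,1)+Q_\xi(1,0)>0 .
\]
On an abelian surface these inequalities imply ampleness.
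\end{proof}

Since $\sqrt5=2\tau-1\in\ZZ[\tau]$, we may define a homomorphism
\[
\Lambda\to\Pic A,\qquad M\longmapsto P_M=J_{\sqrt5\,\theta(M)} .
\]
The factor $\sqrt5$ is there because conjugation changes its sign.

\begin{lemma}\label{sign}
If $\HH^0(A,P_M^{-1})\neq0$, then $\theta(M)\le0$. For every $n\ge2$ the line bundle $P_{\alpha_n}^{-1}$ is ample.
\end{lemma}

\begin{proof}
We have $P_M^{-1}=J_\xi$, where $\xi=-\sqrt5\,\theta(M)$ and $\bar\xi=\sqrt5\;\overline{\theta(M)}$. Apply Lemma \ref{rm} and Lemma \ref{fib}(3).
\end{proof}

We can now define $X$. The pull-back of a line and the ten exceptional divisors on $\cS$ give, for each $M\in\Lambda$, a line bundle on $\cS$ which we also call $M$. For a line bundle $L$ on $S$, let $\At(L)$ be the sheaf of differential operators $L\to L$ of order at most one. The symbol gives an exact sequence
\[
0\to\cO_S\to\At(L)\to T_S\to0 .
\]
Put $\cD=\At(\delta_1)\times_{T_S}\At(\delta_2)\times_{T_S}\At(\beta)$. This is a vector bundle of rank five, with an exact sequence
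\[
0\to\cO_S^3\to\cD\to T_S\to0 .
\]
Using differential operators relative to $B$, we get a bundle $\cD$ on $\cS$ which restricts to this one on each fibre.

Let $\pi:X\to\cS\times A$ be the fibre product of the frame bundle of $\cD$ and the eleven $\Gm$-bundles attached to $M\boxtimes P_M^{-1}$, for $M=h,e_1,\dots,e_{10}$. It is a principal bundle under $\GL_5\times\mathrm{Hom}(\Lambda,\Gm)$. Thus $\pi$ is affine, and $X\to B$ is smooth and quasi-projective, with geometrically connected fibres $X_x$ of dimension $4+25+11=40$. By construction,
\begin{equation}\label{triv}
\pi^*\cD\ \text{ and }\ \pi^*(M\boxtimes P_M^{-1})\ \text{ are trivial, for all } M\in\Lambda .
\end{equation}
The subtorus $G=\mathrm{Hom}(\Lambda/\ker\theta,\Gm)\cong\Gm^2$ acts freely on $X$ over $B$.

\section{Nodal case}

In this section we produce the quasi-affine fibres.

\begin{lemma}\label{points}
There are distinct points $x_n\in B(k)$, $n\ge2$, with $\ker r_{x_n}=\ZZ\alpha_n$.
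\end{lemma}

\begin{proof}
The formula for $r_x$ and the statement (\ref{cyclic}) make sense for every $x\in E(k)$. The coefficient of $e_{10}$ in $\alpha_n$ is not zero and $E(k)$ is divisible, so there is an $x_n\in E(k)$ with $r_{x_n}(\alpha_n)=0$. By (\ref{cyclic}) the kernel is cyclic. Since $\alpha_n^2=-2$, the class $\alpha_n$ is primitive, and so it generates the kernel.

As $h\cdot\alpha_n>0$, the kernel contains no $e_i-e_{10}$ with $i\le9$. Hence $x_n\in B$. The groups $\ZZ\alpha_n$ are distinct, so the points $x_n$ are distinct.
\end{proof}

For the rest of the section fix $n$, and write $x=x_n$ and $\alpha=\alpha_n$.

\begin{lemma}\label{curve}
The class $\alpha$ is represented by a smooth rational curve $R\subset S$.
\end{lemma}

\begin{proof}
Since $\alpha\in W\beta\cap\ker r_x$, Lemma \ref{weyl} gives a smooth rational curve $R$ of square $-2$ with class in $\ZZ\alpha$. That class is $\pm\alpha$, and $h\cdot R\ge0$ fixes the sign.
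\end{proof}

\begin{lemma}\label{quot}
The line bundle $\cO_S(R)$ is a quotient of $\cD$.
\end{lemma}

\begin{proof}
Write $\alpha=n_1\delta_1+n_2\delta_2+n_3\beta$. The $n_i$ have no common factor, so at least one of them is non-zero in $k$. A local section of $\cD$ is a triple of operators with a common symbol, and it acts on $\cO_S(R)$ by the Leibniz rule. Applying it to the section which defines $R$, we get an $\cO_S$-linear map $\cD\to\cO_S(R)$.

Trivialize the three line bundles locally, and let $f$ be the resulting equation of $R$. The triples are $(\partial+\lambda_1,\partial+\lambda_2,\partial+\lambda_3)$, with $\partial$ an arbitrary vector field and the $\lambda_i$ arbitrary functions. Such a triple is sent to
\[
\partial f+(n_1\lambda_1+n_2\lambda_2+n_3\lambda_3)f .
\]
So the image is the ideal generated by $f$ and its partial derivatives. This is the unit ideal, because $R$ is smooth.
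\end{proof}

\begin{lemma}\label{qa}
The fibre $X_x$ is quasi-affine.
\end{lemma}

\begin{proof}
Let $H\in\Lambda$ be ample on $S$. By Lemma \ref{sign}, for large $m$ the line bundle
\[
\cL=H\boxtimes\left(P_H^{-1}\otimes P_\alpha^{-m}\right)
\]
is ample on $S\times A$. By (\ref{triv}), on $X_x$ we have
\[
\pi^*\cL^{-1}\cong\pi^*P_\alpha^{m}\cong\pi^*\cO_S(mR).
\]
By Lemma \ref{quot} and (\ref{triv}), $\pi^*\cO_S(R)$ is a quotient of a trivial bundle. Hence $\pi^*\cL^{-1}$ is generated by global sections.

Choose $N>0$ with $\cL^N$ very ample. For $s\in\HH^0(S\times A,\cL^N)$ and $u\in\HH^0(X_x,\pi^*\cL^{-N})$, the product $u\cdot\pi^*s$ is a regular function on $X_x$. Its non-vanishing locus is the non-vanishing locus of $u$ in the affine scheme $\pi^{-1}\{s\ne0\}$, and so is affine. As $s$ and $u$ vary, these loci cover $X_x$. Thus $X_x$ is quasi-affine \cite[5.1.2]{EGA2}.
\end{proof}

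\section{Unnodal case}

Now let $x$ be a geometric point of $B$ with $\ker r_x=0$. By Lemma \ref{weyl}, every element of $W$ is admissible. For a finite dimensional representation $V$ of $\GL_5$, let $V(\cD)$ be the associated vector bundle on $S$.

\begin{lemma}\label{slope}
If $M\in\Lambda$ and $\HH^0(S,V(\cD)\otimes M)\ne0$, then $\theta(M)\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{fib}(1) it is enough to show that $M\cdot w\delta_1\ge0$ for all $w\in W$. Since $w$ is admissible, we may contract the exceptional curve $we_{10}$ by a morphism $\sigma:S\to S'$. The image $C'$ of $C$ is a smooth curve of genus one with $\sigma^*C'=w\delta_1$. In particular $C'^2=0$.

Let $U\subset S$ be the complement of the contracted curve. It is also the complement of a point in $S'$. The restrictions to $U$ of $M,\delta_1,\delta_2,\beta$ extend to line bundles on $S'$. Call the first of these $M'$, and let $\cD'$ be the bundle on $S'$ built from the other three in the same way as $\cD$. Then $\cD'|_U=\cD|_U$ and $M'\cdot C'=M\cdot w\delta_1$.

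A non-zero section of $V(\cD)\otimes M$, restricted to $U$, extends across the missing point to a section of $V(\cD')\otimes M'$. If it vanishes to order $m$ along $C'$, it gives a non-zero section of
\[
\left(V(\cD')\otimes M'\otimes\cO_{S'}(-mC')\right)\big|_{C'} .
\]
Now $\cD'|_{C'}$ has a full flag whose quotients are three copies of $\cO_{C'}$, the tangent bundle of $C'$ and the normal bundle of $C'$. All five have degree zero. The flag reduces the structure group to a Borel subgroup, and $V$ has a full flag stable under that subgroup. So $V(\cD')|_{C'}$ is filtered by line bundles of degree zero. The bundle displayed above is therefore filtered by line bundles of degree $M'\cdot C'$. One of them has a non-zero section, and so $M'\cdot C'\ge0$.
\end{proof}

\begin{lemma}\label{inv}
Every regular function on $X_x$ is $G$-invariant.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the direct image on $S$ of the structure sheaf of the frame bundle of $\cD$. It is the union of the bundles $V(\cD)$, where $V$ runs through the finite dimensional subrepresentations of the regular representation of $\GL_5$. Decomposing under $\mathrm{Hom}(\Lambda,\Gm)$ and using the K\"unneth formula, we get
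\[
\HH^0(X_x,\cO)=\bigoplus_{M\in\Lambda}\HH^0(S,\mathcal F\otimes M)\otimes\HH^0(A,P_M^{-1}).
\]
If the summand indexed by $M$ is not zero, then $\theta(M)\ge0$ by Lemma \ref{slope} and $\theta(M)\le0$ by Lemma \ref{sign}. So only classes in $\ker\theta$ occur, and $G$ acts trivially on their summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Lemmas \ref{points} and \ref{qa}.

For (2), note that $\ker r_x=0$ whenever no positive multiple of $x$ lies in the group generated by $p_1,\dots,p_9$. This holds for the geometric generic point of $B$. It also holds for infinitely many closed points, since $E(k)$ has infinite rank. Lemma \ref{inv} applies to these fibres, and invariance descends from the geometric generic fibre to the generic fibre. The action of $G$ is free, so on these fibres the regular functions do not separate points.
\end{proof}

It remains to get rid of the invariant functions.

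\begin{proof}[Proof of Theorem \ref{const}]
Take $k=\overline{\QQ}$ in the construction. The variety $X$ is smooth and irreducible. By Theorem \ref{main}(2), the ring $\Gamma=\HH^0(X,\cO_X)$ consists of $G$-invariant functions. Its fraction field $K$ is a subfield of $k(X)$, so it is finitely generated over $k$. Choose a finitely generated subalgebra $\Gamma_0\subset\Gamma$ which contains $\HH^0(B,\cO_B)$ and has fraction field $K$. Then $X\to B$ factors through a dominant $G$-invariant morphism
\[
\varphi:X\to\Spec\Gamma_0 .
\]
By flat base change, the ring of regular functions on the generic fibre of $\varphi$ is $\Gamma\otimes_{\Gamma_0}K=K$. Let $B_0\subset\Spec\Gamma_0$ be a dense open set over which $\varphi$ is smooth and surjective. The fibres over $B_0$ contain $G$-orbits, so they have dimension at least two.

Choose a point $z\in B_0(\CC)$ lying over the generic point of $B_0$. Choose an irreducible curve in $(B_0)_\CC$ through $z$ whose map to $B_\CC$ is not constant, and let $Z$ be its normalization. We claim that the pull-back of $\varphi$ to $Z$ is the required family.

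The scheme $B_0$ has only countably many proper closed subsets, and each has finite preimage in $Z$, by the choice of $z$. So all but countably many points of $Z$ lie over the generic point of $B_0$. The fibres over these points come from the generic fibre of $\varphi$ by extension of scalars, and hence have only constant regular functions.

On the other hand, the image of $Z$ in $B_\CC$ contains all but finitely many of the $x_n$. The fibre over a point of $Z$ above $x_n$ is a closed subscheme of $(X_{x_n})_\CC$, and so is quasi-affine by Lemma \ref{qa}.
\end{proof}

\noindent{\it Remark}. The fibre $X_{x_n}$ is a principal bundle under a reductive group over the projective variety $S\times A$, and this is why it cannot be affine. Is there a family over a curve in characteristic zero with infinitely many affine fibres and a non-affine generic fibre?

\end{document}
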